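\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\stm}[2]{\par\medskip\noindent{\bf #1}. {\sl #2}\par\medskip}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\half}{{\textstyle\frac12}}

\begin{document}
\title{Maximal Weyl group types of simple modules over the graded Hecke algebras of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Introduction}

\medskip
Let $G$ be a connected reductive group over $\CC$. Consider the pairs $(C,\cE)$, where $C$ is a unipotent class and $\cE$ is an irreducible equivariant local system on $C$. The generalized Springer correspondence \cite{L1} divides these pairs into blocks. To each block it attaches a Weyl group $W$ and a bijection $(C,\cE)\mapsto\rho(C,\cE)$ from the block onto the set of irreducible representations of $W$. We normalize it so that the trivial representation is attached to the largest class of the block, and we call $C$ the support of $\rho(C,\cE)$. Classes are ordered by inclusion of closures. Let $\mathfrak{mult}(C,\cE;C',\cE')$ be the multiplicity of $\cE$ in the restriction to $C$ of the sum of the cohomology sheaves of $IC(\bar C',\cE')$, and put
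$$\underline\rho(C,\cE)=\bigoplus_{(C',\cE')}\mathfrak{mult}(C,\cE;C',\cE')\,\rho(C',\cE').$$
Consider the following property.

\stm{(M)}{The representation $\underline\rho(C,\cE)$ has an irreducible constituent $\rho^{max}$ of multiplicity $1$ such that, for every other irreducible constituent $\rho'$,

(i) the support of $\rho'$ is strictly smaller than that of $\rho^{max}$;

(ii) the support of $sgn\otimes\rho'$ is strictly larger than that of $sgn\otimes\rho^{max}$.}

Waldspurger \cite{W} proved (M) for $Sp(2N)$ when all Jordan blocks of $C$ have even size. La proved the analogue for $SO(N)$ in \cite{La1}. In \cite{La2} he removed the parity hypothesis for both families and reported a computer verification for the exceptional groups. He also pointed out that the case of the spin groups was unknown.

Lusztig attaches to each block a graded Hecke algebra $\HH\supset\CC[W]$, whose deformation variable we specialize to a nonzero number. The representations $\underline\rho(C,\cE)$ are the restrictions to $W$ of finitely many simple $\HH$-modules: up to the Iwahori--Matsumoto involution, the tempered ones with real central character. Our first theorem says that the existence of a greatest support needs neither temperedness nor any condition on the central character.

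\stm{Theorem}{Suppose that $G$ has no simple factor of exceptional type. Let $\HH$ be the algebra of any block and let $L$ be any simple $\HH$-module. Then the supports of the irreducible constituents of $L\vert_W$ have a greatest element. The constituents having this support occur with multiplicity $1$, and their number is a power of $2$.}

This number can exceed $1$, see 4.2. Our second theorem settles the case left open in \cite{La2}.

\stm{Theorem}{Let $G=Spin(N)$. Property (M) holds for every pair $(C,\cE)$ which does not come from $SO(N)$.}

For $SL(N)$ property (M) is clear, because $\underline\rho(C,\cE)$ is a Young permutation module. So, together with \cite{La2}, this gives (M) for all groups without exceptional factors. Granting the verification reported there, it gives (M) for every connected reductive group. We do not know whether the first theorem holds for the exceptional groups, and we do not reprove (M) for $Sp(2N)$ and $SO(N)$.

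We use no formula for Green functions. The first theorem comes from a statement, 2.4, about the graded Hecke algebra of type $B_n$ with an arbitrary complex parameter, valid for all the orders on bipartitions considered in \cite{W}. Our starting point is the type $BC$ Drinfeld functor of Chen, Guay and Ma \cite{CGM}, and the highest weight theory of Molev and Ragoucy \cite{MR}; see also \cite{Lu}. We prove the little that we need of these theories. The derivatives of 1.4 are modelled on those of Bernstein and Zelevinsky. The paths of 2.4 play the role of the procedures (a) and (b) of \cite{W}, and the comparison of two orders in 3.4 and 4.3 follows the plan of \cite{W} 5.6 and 5.7. The main new ingredients are the concavity property 2.3 and the growth argument 3.2.

Section 1 contains the definitions. Section 2 determines the maximal types of a simple module. Section 3 deals with tempered modules and is needed only for the second theorem. Both theorems are proved in Section 4.

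\section{Definitions}

\subsection{Symbols}

For a decreasing sequence $\alpha$, put $S_p(\alpha)=\alpha_1+\dots+\alpha_p$. Write $\alpha\le\alpha'$ if $S_p(\alpha)\le S_p(\alpha')$ for all $p$. Partitions are completed by infinitely many zeros. Let $A\in{\mathbb R}$ and $s>0$. For a bipartition $(\alpha,\beta)$, let $\Lambda_{A;s}(\alpha,\beta)$ be the decreasing rearrangement of the numbers
$$\alpha_i+A-s(i-1),\qquad \beta_i-s(i-1)\qquad(i\ge1).$$
With $g(p,q)=pA-s\binom p2-s\binom q2$, we have
$$(1)\qquad S_c(\Lambda_{A;s}(\alpha,\beta))=\max_{p+q=c}\big(S_p(\alpha)+S_q(\beta)+g(p,q)\big).$$

\subsection{The algebra $\HH_n(m)$}

Let $W_n=\mathfrak S_n\ltimes\{\pm1\}^n$. Denote the sign changes by $t_k$ and the transpositions by $s_{kl}$. Put $\bar s_{kl}=s_{kl}t_kt_l$ and $s_k=s_{k,k+1}$. For $K\subset\{1,\dots,n\}$, let $W_K$ be the group of signed permutations of $K$. The irreducible representations $\rho_{\alpha,\beta}$ are labelled so that $\rho_{(n),\emptyset}$ is trivial and $sgn\otimes\rho_{\alpha,\beta}=\rho_{{}^t\beta,{}^t\alpha}$.

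Let $m\in\CC$. The algebra $\HH_n(m)=\CC[W_n]\otimes\CC[x_1,\dots,x_n]$ is defined by
$$s_kx_k-x_{k+1}s_k=1,\qquad t_nx_n+x_nt_n=2m,$$
and the condition that each simple reflection commutes with the variables that it fixes. We refer to \cite{L3} for its basic properties. It is filtered by the degree in the $x_k$, and its centre is $\CC[x]^{W_n}$. Put
$$(1)\qquad y_k=x_k-T_k,\qquad T_k=mt_k+\half\sum_{l>k}(s_{kl}+\bar s_{kl})+\half\sum_{l<k}(\bar s_{kl}-s_{kl}).$$
Conjugation by $W_n$ permutes the $\pm y_k$ in the natural way. The substitution $t_k\mapsto-t_k$ gives an isomorphism $\HH_n(m)\simeq\HH_n(-m)$ which fixes the $x_k$ and $y_k$ and exchanges $\alpha$ and $\beta$. The words ``by symmetry'' refer to it.

All modules are finite dimensional. A {\it type} of $L$ is a bipartition $(\alpha,\beta)$ such that $\rho_{\alpha,\beta}$ occurs in $L$. An {\it exponent} is a joint eigenvalue $\nu=(\nu_1,\dots,\nu_n)$ of the $x_k$. If $L$ is simple, the set of the numbers $\pm\nu_k$ does not depend on $\nu$; these numbers are the {\it entries} of $L$.

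The intertwining elements $\varphi_k=s_k(x_k-x_{k+1})-1$ for $k<n$ and $\varphi_n=t_nx_n-m$ satisfy the braid relations. Their squares are $1-(x_k-x_{k+1})^2$ and $m^2-x_n^2$. Hence

(2) from an exponent $\nu$ we get another by exchanging $\nu_k$ and $\nu_{k+1}$ if $\nu_k-\nu_{k+1}\ne\pm1$, or by changing the sign of $\nu_n$ if $\nu_n\ne\pm m$.

A {\it segment} is a sequence $(u,u-1,\dots,u')$. In the classification of simple modules of type $A$ (\cite{Z}, \cite{R}), the module attached to a family of segments has as exponent every concatenation of these segments in which, of two linked segments, the lower comes first. Applied to the subalgebra generated by $\mathfrak S_n$ and the $x_k$, this gives:

(3) let $u$ be the smallest (resp. largest) coordinate of a real exponent $\nu$ in its class modulo $\ZZ$; then some exponent begins with a segment whose last term is $u$ (resp. ends with a segment whose first term is $u$).

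\subsection{The space $F(L)$}

Let $I=I^+\sqcup I^-$ be a finite set, with both parts large compared with $n$. Put $\varepsilon_i=\pm1$ for $i\in I^\pm$. Let $V=V^+\oplus V^-$ have basis $(v_i)_{i\in I}$. The group $W_n$ acts on $V^{\otimes n}$: permutations permute the factors, and $t_k$ acts on the $k$-th factor by $v_i\mapsto\varepsilon_iv_i$. Put
$$F(L)=(L\otimes V^{\otimes n})^{W_n}.$$
This is a representation of $\mathfrak k=\mathfrak{gl}(V^+)\oplus\mathfrak{gl}(V^-)$. Its {\it weights} are taken with respect to the diagonal matrices and written $\mu=\sum\mu_ie_i$. By Schur--Weyl duality, $F(\rho_{\alpha,\beta})$ is irreducible with highest weight $(\alpha,\beta)$.

Let $\pi=\vert W_n\vert^{-1}\sum_w w\otimes w$ and $\cA=\pi(\HH_n(m)\otimes End(V^{\otimes n}))\pi$, with its filtration $(\cA_d)_{d\ge0}$ by degree. If $L$ is simple, then $F(L)=\pi(L\otimes V^{\otimes n})$ is a simple $\cA$-module, and it determines $L$. For $r\geq0$ with $(-1)^r=\varepsilon_i\varepsilon_j$, the element
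$$E_{ij}^{(r)}=\sum_{k=1}^n y_k^r\otimes E_{ij}^{[k]}$$
commutes with $W_n$; here $E_{ij}^{[k]}$ is the matrix unit acting on the $k$-th factor. It defines an element of $\cA_r$ which shifts weights by $e_i-e_j$. The $E_{ij}^{(0)}$ give the action of $\mathfrak k$.

Let $\mathfrak a\subset End(V)[y]$ be the subalgebra spanned by the corresponding $y^rE_{ij}$. Since $gr\,\HH_n(m)=\CC[y_1,\dots,y_n]\rtimes W_n$, we have
$$gr\,\cA=\big(End(V)[y]^{\otimes n}\big)^{W_n}=(\mathfrak a^{\otimes n})^{\mathfrak S_n}.$$
The last algebra is generated by the sums $\sum_kX^{[k]}$, $X\in\mathfrak a$. So

(1) there is a surjective graded homomorphism $U(\mathfrak a)\to gr\,\cA$ sending $y^rE_{ij}$ to the symbol of $E_{ij}^{(r)}$. In particular, whatever order is chosen on the $E_{ij}^{(r)}$, the ordered monomials span $\cA$.

Let $L$ be simple and let $<$ be any total order on $I$. We claim that

(2) $F(L)$ has a weight $\mu$, called the highest weight for $<$, such that every weight is obtained from $\mu$ by subtracting vectors $e_i-e_j$ with $i<j$.

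Take $\mu$ maximal. Its weight space is killed by the $E_{ij}^{(r)}$ with $i<j$ and generates $F(L)$. Apply (1), with these elements on the right and those with $i>j$ on the left.

\subsection{Derivatives}

For $L\neq0$, let $a(L)$ and $b(L)$ be the largest values of $\alpha_1$ and of $\beta_1$ among the types of $L$. Thus $a=a(L)$ is the largest cardinality of a set $K$ with $L^{W_K}\ne0$. Take $K=\{n-a+1,\dots,n\}$ and put $D^+L=L^{W_K}$.

\stm{Lemma}{(i) The group $W_{n-a}$ and the operators $x_k+\half$, $k\le n-a$, make $D^+L$ an $\HH_{n-a}(m-\half)$-module. The element $y_k$ of this algebra acts as the element $y_k$ of $\HH_n(m)$.

(ii) If $L$ is simple, so is $D^+L$.}

Proof. These operators commute with $W_K$. Let $v\in D^+L$ and $k\le n-a$. The vector $(1+\sum_{l\in K}s_{kl})(1+t_k)v$ is fixed by $W_{K\cup\{k\}}$, so it is zero. This reads
$$\sum_{l\in K}(s_{kl}+\bar s_{kl})v=-(1+t_k)v.$$
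Let $T'_k$ be the analogue of $T_k$ in $\HH_{n-a}(m-\half)$. By 1.2(1), we get $x_k+\half=y_k+T'_k$ on $D^+L$. The only relation which is not inherited from $\HH_n(m)$ is the one between $t_k$ and $x_k+\half$ for $k=n-a$. It holds because $t_k$ anticommutes with $y_k$ and $t_kT'_k+T'_kt_k=2m-1$. This proves (i).

Fix $i\in I^+$, and let $F'$ be the functor $F$ for $I-\{i\}$. The largest eigenvalue of $E_{ii}^{(0)}$ on $F(L)$ is $a$. By placing $v_i$ in the positions of $K$, and using (i), we see that

(1) the corresponding eigenspace is $F'(D^+L)$, compatibly with the $E_{jl}^{(r)}$ for $j,l\ne i$.

Let $M$ be a nonzero submodule of $D^+L$. In 1.3(1) we may replace $E_{ii}^{(r)}$ by the central element $\sum_kx_k^r$, whose symbol is that of $\sum_jE_{jj}^{(r)}$. Put the $E_{ij}^{(r)}$, $j\ne i$, on the right and the $E_{ji}^{(r)}$, $j\ne i$, on the left. Then $F(L)=\cA F'(M)$ lies in the sum of $F'(M)$ and of the lower eigenspaces. So $M=D^+L$. $\square$

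\medskip
By symmetry we get a module $D^-L$ over $\HH_{n-b(L)}(m+\half)$, again with the operators $x_k+\half$.

\section{The maximal types of a simple module}

In this section $L$ is a simple $\HH_n(m)$-module.

\subsection{Paths and vertices}

For $p,q\in{\mathbb N}$, let $f(p,q)=f_L(p,q)$ be the largest value of $S_p(\alpha)+S_q(\beta)$ among the types of $L$. A {\it path} is a sequence $(p_c,q_c)_{c\ge0}$ which starts at $(0,0)$ and has steps $(1,0)$ and $(0,1)$, each infinitely often. We call these steps positive and negative. The {\it vertex} of the path is the pair $(\alpha,\beta)$, where $\alpha_p$ is the increment of $f$ along the $p$-th positive step and $\beta_q$ is its increment along the $q$-th negative step.

\stm{Proposition}{(i) The vertex of any path is a type of $L$, of multiplicity $1$.

(ii) If $L'$ is obtained from $L$ by applying $D^+$ $p$ times and $D^-$ $q$ times, in any order, then $L'$ has rank $n-f(p,q)$ and $f_{L'}(p',q')=f(p+p',q+q')-f(p,q)$.}

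Proof. Choose an ordered set $I$ whose successive signs are those of a long initial part of the path, and let $\mu$ be the highest weight. By 1.3(2), $\mu$ maximizes the sum of the first $c$ coordinates over all weights. This maximum is $f(p_c,q_c)$. The weight space $F(L)_\mu$ consists of highest weight vectors for $\mathfrak k$. So the vertex is a type, of multiplicity $\dim F(L)_\mu$.

Suppose for instance that the first step is positive. By 1.4(1), $F(L)_\mu$ is the highest weight space of $F'(D^+L)$. Since the path is arbitrary, this proves (ii) for $D^+L$, and then in general. Following the path, we reach a simple module of rank $0$, so $\dim F(L)_\mu=1$. $\square$

\subsection{A non-vanishing lemma}

Consider two orders $<$ and $<'$ on $I$. Let $(i_1,j_1),\dots,(i_h,j_h)$ be the pairs $(i,j)$ with $i<j$ and $j<'i$. We assume that the $i_k$ are distinct elements of $I^+$ and that the $j_k$ lie in $I^-$. Let $\mu,\mu'$ be the two highest weights, and let $\omega,\omega'$ span their weight spaces, which are lines. For $u\in\cA$, define $\phi(u)$ by the condition that $\phi(u)\omega'$ is the component of weight $\mu'$ of $u\omega$. The form $\phi$ is nonzero because $F(L)$ is simple.

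Call a linear form $\psi$ on $\cA$ {\it admissible} if it vanishes on $\cA E_{ij}^{(r)}$ for $i<j$ and on $E_{ij}^{(r)}\cA$ for $j<'i$, and if
$$\psi(uE_{ii}^{(0)})=\mu_i\psi(u),\qquad\psi(E_{ii}^{(0)}u)=\mu'_i\psi(u).$$
The form $\phi$ is admissible. The only off-diagonal generators not covered by the two vanishing conditions are the $E_{j_ki_k}^{(r)}$. So 1.3(1) gives $\mu'-\mu=\sum_k\ell_k(e_{j_k}-e_{i_k})$, with unique $\ell_k\in{\mathbb N}$. Put $\ell=\sum\ell_k$ and
$$Y=\prod_k\big(E_{j_ki_k}^{(1)}\big)^{\ell_k}.$$

\stm{Lemma}{Let $\psi\ne0$ be admissible, and let $d$ be minimal with $\psi(\cA_d)\ne0$. Suppose that $\psi$ vanishes on $\cA_{d-r}E_{ii}^{(r)}$ and on $E_{ii}^{(r)}\cA_{d-r}$ for all $i$ and all even $r>0$. Then $d=\ell$ and $\psi(Y)\ne0$.}

Proof. The form $\psi$ induces a nonzero form $\bar\psi$ on the part of degree $d$ of $U(\mathfrak a)$. Let $\mathfrak p$ be the abelian subalgebra spanned by the $y^rE_{j_ki_k}$, $r$ odd. Order the monomials as follows: first the $y^rE_{ij}$ with $j<'i$, then $\mathfrak p$, then the diagonal elements, then the rest. The hypotheses show that $\bar\psi$ is nonzero on the part of weight $\mu'-\mu$ of $U(\mathfrak p)$. This part is
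$$\bigotimes_kSym^{\ell_k}(y\CC[y^2])=\bigotimes_k z_1\cdots z_{\ell_k}\,\CC[z_1^2,\dots,z_{\ell_k}^2]^{\mathfrak S_{\ell_k}}.$$
For even $r>0$, the bracket with $-y^rE_{i_ki_k}$ acts as multiplication by $z_1^r+\dots+z_{\ell_k}^r$ in the $k$-th factor. The power sums generate the symmetric polynomials. So every homogeneous element of degree $>\ell$ is a sum of such brackets, and $\bar\psi$ kills these. What remains is the line of degree $\ell$, which is spanned by the monomial corresponding to $Y$. $\square$

\medskip
The $E_{ii}^{(r)}$ act by scalars on $\omega$ and $\omega'$, so the lemma applies to $\phi$. Therefore

(1) $\phi(\cA_{\ell-1})=0$, and $Y\omega$ is a nonzero multiple of $\omega'$.

\subsection{Concavity}

Put $\delta(p,q)=f(p+1,q)-f(p,q+1)$ and $\delta(L)=\delta(0,0)=a(L)-b(L)$. With the notation of Proposition 2.1(ii), we have $\delta(L')=\delta(p,q)$.

\stm{Proposition}{For all $p,q$, we have $\delta(p+1,q)\le\delta(p,q)\le\delta(p,q+1)$.}

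Proof. By passing to derivatives and by symmetry, it suffices to prove that $\delta(1,0)\le\delta(0,0)$, that is,
$$f(2,0)-f(1,0)\le f(1,1)-f(0,1).$$
Let $<$ begin with $i_1<i_2<j$, where $i_1,i_2\in I^+$ and $j\in I^-$. Let $<'$ be obtained by moving $j$ to the first place. The inequality to be proved is $\mu_{i_2}\le\mu'_{i_1}$.

Consider the subalgebra $\mathfrak{gl}_2\subset\mathfrak k$ attached to $i_1,i_2$. The vectors $\omega$ and $\omega'$ are highest weight vectors for it. Let $R$ and $R'$ be the irreducible representations that they generate. The span $P$ of $E_{ji_1}^{(1)}$ and $E_{ji_2}^{(1)}$ is the dual of the standard representation. Symmetrized products define an equivariant map $Sym^\ell(P)\otimes R\to F(L)$. The symmetrization of $Y$ differs from $Y$ by an element of $\cA_{\ell-1}$. So by 2.2(1) the image contains $\omega'$, and $R'$ occurs in $Sym^\ell(P)\otimes R$. Pieri's rule gives $\mu_{i_1}\ge\mu'_{i_1}\ge\mu_{i_2}\ge\mu'_{i_2}$. $\square$

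\subsection{A maximality theorem}

Fix $A\in{\mathbb R}$ and $s>0$, and put
$$\Delta(p,q)=(f+g)(p+1,q)-(f+g)(p,q+1)=\delta(p,q)+A-s(p-q).$$
A path is {\it greedy} if its step from $(p,q)$ is positive whenever $\Delta(p,q)>0$ and negative whenever $\Delta(p,q)<0$. Greedy paths exist: as $\delta$ is bounded, these rules force infinitely many steps of each kind.

\stm{Theorem}{As $(\alpha,\beta)$ runs through the types of $L$, the sequences $\Lambda_{A;s}(\alpha,\beta)$ have a greatest element. The types which attain it are the vertices of the greedy paths. They have multiplicity $1$ and their number is a power of $2$. This number is $1$ if $A\notin\ZZ+s\ZZ$.}

Proof. By 2.3,
$$(1)\qquad\Delta(p+1,q)<\Delta(p,q)<\Delta(p,q+1).$$
So $f+g$ is strictly concave on each line $p+q=c$. Let $M_c$ be its maximum on this line. A point $(p,q)$ attains $M_c$ if and only if $\Delta(p-1,q)\ge0$ and $\Delta(p,q-1)\le0$, a condition with a negative argument being omitted. In that case (1) gives $\Delta(p-1,q+1)>0$ and $\Delta(p+1,q-1)<0$, so $M_{c+1}$ can be attained only at $(p+1,q)$ or $(p,q+1)$. By induction, a path is greedy if and only if it attains every $M_c$.

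By 1.1(1), every type satisfies $S_c(\Lambda_{A;s}(\alpha,\beta))\le M_c$ for all $c$. The vertex of a greedy path gives equality for all $c$. Conversely, suppose that a type gives equality for all $c$. Sorting its two sequences defines a path along which
$$M_c=S_{p_c}(\alpha)+S_{q_c}(\beta)+g(p_c,q_c)\le(f+g)(p_c,q_c).$$
This path is therefore greedy, and $(\alpha,\beta)$ is its vertex. The multiplicity is given by 2.1.

A greedy path has a choice only where $\Delta(p,q)=0$, which requires $A\in\ZZ+s\ZZ$. By (1), both choices lead to $(p+1,q+1)$, and they affect only $(\alpha_{p+1},\beta_{q+1})$. So the set of vertices is a product of sets with one or two elements. $\square$

\medskip
We call these types {\it maximal for $(A;s)$}.

\subsection{The case $m=0$}

This subsection is needed only for type $D$. Let $m=0$, and let $L^\circ$ be the twist of $L$ by the automorphism $t_k\mapsto-t_k$.

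\stm{Proposition}{Suppose that $(\alpha,\beta)$ is maximal for $(0;2)$ and that $(\beta,\alpha)$ is also a type of $L$. Then $L^\circ\simeq L$.}

Proof. The two types have the same symbol. A path which sorts $\Lambda_{0;2}(\alpha,\beta)$ and its mirror image are therefore both greedy. They separate at $(0,0)$, meet at $(1,1)$, separate again, and so on. Hence $\delta(p,p)=0$ for all $p$.

Take $I=\{1,\dots,2h\}$ with its usual order, $I^+$ being the set of odd numbers. Let $\iota$ exchange $i_k=2k-1$ and $j_k=2k$ for every $k$, and let $<'$ be the image of $<$ under $\iota$. We are in the situation of 2.2, and $\mu'=\iota\mu$. The module $F(L^\circ)$ is $F(L)$ with $E_{ij}^{(r)}$ acting as $E_{\iota i,\iota j}^{(r)}$. So it has the same two highest weights and gives a second admissible form $\phi^\circ$. Normalize so that $\phi(Y)=\phi^\circ(Y)=1$, and put $\psi=\phi-\phi^\circ$.

For a linear combination $H$ of the $E_{ii}^{(r)}$, let $\zeta(H)$ and $\zeta'(H)$ be its eigenvalues on $\omega$ and $\omega'$. Put $\eta(H)=\zeta(H)-\zeta'(\iota H)$. If $\eta=0$, then by 1.3(1) the highest weight vectors for $<$ in $F(L)$ and $F(L^\circ)$ have the same diagonal matrix coefficient, so $L\simeq L^\circ$. Otherwise let $r>0$ be the least degree in which $\eta\ne0$. We have
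$$\psi(uH)=\zeta(H)\psi(u)+\eta(H)\phi^\circ(u),\qquad\psi(Hu)=\zeta'(H)\psi(u)-\eta(\iota H)\phi^\circ(u).$$
Since $\phi^\circ(\cA_{\ell-1})=0$ and $\psi(Y)=0$, Lemma 2.2 shows that $\psi(\cA_{\ell+r-1})=0$.

Fix $(i,j)=(i_k,j_k)$. For $H=E_{ii}^{(r)}+E_{jj}^{(r)}$ we have $YH-HY\in\cA_{\ell+r-1}$. Applying $\psi$ gives $2\eta(H)=0$. For $H=E_{ii}^{(r)}-E_{jj}^{(r)}$, put $E=E_{ji}^{(1)}$ and $E'=E_{ij}^{(r-1)}$. Computing in $U(\mathfrak a)$, we find
$$E'EY-EYE'\equiv\frac{\ell_k+1}2(HY+YH)\pmod{\cA_{\ell+r-1}}.$$
Both $\phi$ and $\phi^\circ$ kill the left side, because $\mu+e_i-e_j$ and $\mu'+e_j-e_i$ are not weights. So $0=\psi(HY+YH)=2\eta(H)$. Thus $\eta$ vanishes in degree $r$, a contradiction. $\square$

\section{Three lemmas on the integer $\delta(L)$}

For a simple $\HH_n(m)$-module $L$, put $\gamma(L)=m+\delta(L)$. For $\xi\in\CC$, let $\xi\times L$ be the $\HH_{n+1}(m)$-module induced from the module $\CC_\xi\otimes L$ over $\CC[x_0]\otimes\HH_n(m)$; the variables are numbered $0,\dots,n$. Its restriction to $W_{n+1}$ is induced from $W_n$. Its exponents, with multiplicities, are obtained by inserting $\xi$ or $-\xi$ at any place in an exponent of $L$.

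\subsection{First lemma}

\stm{Lemma}{Suppose that $\xi\ne\pm\gamma(L)$. Every simple quotient $Q$ of $\xi\times L$ satisfies $\delta(Q)=\delta(L)$.}

Proof. Write $X=\xi\times L$, and let $a,b,\delta,\gamma$ be the invariants of $L$. We have $a(X)=a+1$ and $b(X)=b+1$. Since $Q$ contains $L$, we also have $a(Q)\ge a$ and $b(Q)\ge b$. So we must show that $a(Q)=a+1$ if and only if $b(Q)=b+1$. By 1.2(1), for $v\in L$ and $k\ge1$,
$$(1)\qquad\begin{array}{l}y_0(1\otimes v)=\big(\xi-mt_0-\half\sum_{l\ge1}(s_{0l}+\bar s_{0l})\big)\otimes v,\\[1mm] y_k(1\otimes v)=1\otimes y_kv+\half(s_{0k}-\bar s_{0k})\otimes v.\end{array}$$

Let $K\subset\{1,\dots,n\}$ have $a$ elements. By Mackey's formula, averaging $1\otimes v$ over $W_{K\cup\{0\}}$ is a bijection $L^{W_K}\to X^{W_{K\cup\{0\}}}$. It commutes with $y_k$ for $k\notin K\cup\{0\}$. Indeed the average kills $s_{0k}\otimes v$ and $\bar s_{0k}\otimes v$, because $L^{W_{K\cup\{k\}}}=0$. So $D^+X\simeq D^+L$ is simple. Hence exactly one factor $Q^+$ of a composition series of $X$ has $a(Q^+)=a+1$. Likewise exactly one factor $Q^-$ has $b(Q^-)=b+1$. It remains to prove that they are the same factor.

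Identify invariants with coinvariants, so that $F(X)=V\otimes F(L)$. Let $i\in I^+$, $j\in I^-$ and $E=E_{ji}^{(1)}$. On $V^{\otimes(n+1)}$, the operator $\half(s_{0k}+\bar s_{0k})$ exchanges two basis vectors of equal signs and kills a pair of opposite signs, while $\half(s_{0k}-\bar s_{0k})$ does the reverse. So by (1), $E$ acts on $F(X)$ as
$$1\otimes E+(\xi+m)E_{ji}\otimes1+\sum_{l\in I^+}E_{jl}\otimes E_{li}^{(0)}-\sum_{l\in I^-}E_{li}\otimes E_{jl}^{(0)}.$$
Let $U\subset F(L)$ be the eigenspace of $E_{ii}^{(0)}+E_{jj}^{(0)}$ for its largest eigenvalue. On $(\CC v_i+\CC v_j)\otimes U$, the operator above reduces to
$$1\otimes E+E_{ji}\otimes\big(\xi+m+E_{ii}^{(0)}-E_{jj}^{(0)}\big).$$

Apply 2.2 to an order beginning with $i<j$ and to the order obtained by exchanging $i$ and $j$. We have $\omega\in U$, $\mu_i=a$, $\mu_j=b-\ell$ and $E^{\ell+1}\omega=0$. Therefore
$$E^{\ell+1}(v_i\otimes\omega)=\sum_{k=0}^\ell(\xi+m+\delta+\ell-2k)\,v_j\otimes E^\ell\omega=(\ell+1)(\xi+\gamma)\,v_j\otimes E^\ell\omega.$$
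By 2.2(1), this is a nonzero multiple of $v_j\otimes\omega'$. By symmetry, and since $\xi\ne\gamma$, the vector $(E_{ij}^{(1)})^{\ell+1}(v_j\otimes\omega')$ is a nonzero multiple of $v_i\otimes\omega$. So the two vectors first appear at the same step of a composition series. The first appears at $Q^+$, since $E_{ii}^{(0)}$ acts on it by $a+1$, and the second appears at $Q^-$. $\square$

\subsection{Second lemma}

\stm{Lemma}{Let $L$ be simple and let $\tau\ge0$ be an entry of $L$. Suppose that $-\tau$ is not a coordinate of any exponent, and that for all integers $k\ge1$ the number $\tau+k$ is neither an entry nor equal to $\pm m$. Then $\gamma(L)$ or $-\gamma(L)$ belongs to $\tau+1+{\mathbb N}$.}

Proof. Put $\xi=\tau+1$ and $X=\xi\times L$, and let $Q$ be a simple quotient of $X$. We first show that

(1) in every exponent of $Q$, the coordinate $\pm\xi$ is equal to $\xi$ and has a coordinate $\tau$ somewhere on its right.

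Let $\varphi$ be the product of the $\varphi_k$ along a reduced expression of $t_0$. It anticommutes with $x_0$ and commutes with $\HH_n(m)$. Its leading term is $\pm t_0x_0\prod_{k\geq1}(x_0^2-x_k^2)$, and
$$\varphi^2=(m^2-x_0^2)\prod_{k\ge1}\big(1-(x_0-x_k)^2\big)\big(1-(x_0+x_k)^2\big).$$
Denote by $X[u]$ the generalized $u$-eigenspace of $x_0$. Since $\xi$ is nonzero and is not an entry of $L$, the spaces $X[\xi]=1\otimes L$ and $X[-\xi]$ have the same dimension, and $\varphi$ maps the first isomorphically onto the second. Since $\xi-1$ is an entry, $\varphi^2$ kills $X[\xi]$. So $\varphi$ kills $X[-\xi]$.

We have $Q[\xi]\simeq L$. If $Q[-\xi]$ were nonzero, it would be isomorphic to $\CC_{-\xi}\otimes L$, and $Q$ would be a quotient of $(-\xi)\times L$. In that module $\varphi$ maps the $(-\xi)$-eigenspace onto the $\xi$-eigenspace. This would give $Q[\xi]=\varphi Q[-\xi]=0$. Hence $Q[-\xi]=0$. Now use 1.2(2). A coordinate $-\xi$ could be moved to the first place, since $-\xi\pm1$ never occurs. So there is none. A coordinate $\xi$ with no $\tau$ on its right could be moved to the last place and changed into $-\xi$. This proves (1).

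In particular $(Q,\tau+1)$ satisfies the hypotheses of the lemma. By iteration we get simple modules $L_0=L,L_1,L_2,\dots$, where $L_r$ is a quotient of $(\tau+r)\times L_{r-1}$. By (1), the exponents of $L_r$ are among the shuffles of $(\tau+r,\dots,\tau+1)$ with the exponents of $L$. Counting multiplicities,
$$(2)\qquad\dim L_r\le\binom{n+r}r\dim L.$$

Suppose that the conclusion of the lemma fails. Then Lemma 3.1 gives, by induction, $\delta(L_r)=\delta(L)$ for all $r$. The module $L_r$ contains a vector on which its first $r$ variables act by $(\tau+r,\dots,\tau+1)$. The first $r-1$ intertwining elements kill this vector, since these coordinates occur in no other order. So the vector is fixed by $\mathfrak S_r$. Decomposing it under the first $r$ sign changes, we get $a(L_r)+b(L_r)\ge r$. For large $r$, both $a(L_r)$ and $b(L_r)$ are therefore at least $h=\lfloor(r-\vert\delta(L)\vert)/2\rfloor$.

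On a constituent $\rho_{\alpha,\beta}$, the size $\vert\alpha\vert$ is the number of sign changes acting by $+1$ on a joint eigenvector. Each $y_k$ changes this number by $\pm1$. As $L_r$ is simple, the values of $\vert\alpha\vert$ on its types form an interval. So $L_r$ has a type with $\vert\alpha\vert\ge h$ and $\vert\beta\vert\ge h$. Its dimension is at least $\binom{2h}h\ge2^h$. For large $r$ this contradicts (2). $\square$

\subsection{Third lemma}

In the rest of this section $m$ is real and $2m\notin\ZZ$. For $\kappa\ge0$, call a module {\it $\kappa$-positive} if its exponents $\nu$ are real and satisfy $\nu_1+\dots+\nu_k\ge k\kappa$ for all $k$. An exponent of $D^\pm L$, diminished by $\half$ in each coordinate, is the beginning of an exponent of $L$. So

(1) if $L$ is $\kappa$-positive, then $D^\pm L$ is $(\kappa+\half)$-positive.

\stm{Lemma}{Let $L$ be simple and $\kappa$-positive, and put $\delta=\delta(L)$.

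(i) If $\delta>0$, then $\delta+2m\ge1+2\kappa$. If $\delta<0$, then $\delta+2m\le-1-2\kappa$.

(ii) If $\kappa>0$ and $n\ge1$, then $\delta\ne0$.}

Proof. We first show that

(2) if $L$ has an entry in $\pm m+\ZZ$, and $\tau$ is the largest such entry, then $\tau\ge\vert m\vert$ and $\vert\gamma(L)\vert\ge\tau+1$.

Note that $2\tau\notin\ZZ$. Suppose that $-\tau$ is a coordinate of an exponent. By 1.2(3), some exponent begins with a segment $(u,\dots,-\tau)$. We have $u\le\tau$ and $u\ne\tau$, so the sum of this segment is negative, which is impossible. Hence $-\tau$ never occurs, and $\tau$ does. By 1.2(3), some exponent ends with a segment $(\tau,\dots,u)$. Choose it as short as possible. If $u\ne\pm m$, we can change $u$ into $-u$, so $u\neq\tau$. We can then move $-u$ to the left of the segment, since $-u\notin\tau+\ZZ$. This contradicts minimality. So $\pm m$ is an entry and $\tau\ge\vert m\vert$. Lemma 3.2 now gives (2).

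Proof of (ii). Suppose that no entry lies in $\pm m+\ZZ$, and let $\tau$ be the largest entry. As above, $-\tau$ never occurs, because a segment $(u,\dots,-\tau)$ has sum $\le0$ and $\kappa>0$. Lemma 3.2 then gives $\tau\in\pm m+\ZZ$, a contradiction. So (2) applies. It gives $\vert\gamma(L)\vert>\vert m\vert$, hence $\delta\ne0$.

Proof of (i). By symmetry, assume $\delta>0$. The module $L'=(D^-)^nL$ has $b(L')=0$, and $d=a(L')=\delta(0,n)$ satisfies $d\ge\delta$ by 2.3. All the $t_k$ act on $L'$ by $1$, so the $y_k$ act by $0$. Thus $L'$ has a single type $(\alpha,\emptyset)$, with $\alpha_1=d$, and its $k$-th variable acts by $m+n/2+\sum_{l>k}s_{kl}$. These sums are the Jucys--Murphy elements. So $L$ has an exponent whose first $\vert\alpha\vert$ coordinates are the numbers $m+j-i$, where $(i,j)$ runs through the boxes of $\alpha$. Their mean is at most $m+(d-1)/2$, so $d+2m\ge1+2\kappa$. Moreover $m+d-1$ is an entry, and (2) gives $\vert\gamma(L)\vert\ge\tau+1\ge m+d$. Since $\gamma(L)>m\ge-\tau$, it follows that $\gamma(L)\ge m+d$. Hence $\delta=d$. $\square$

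\subsection{Comparison of two orders}

\stm{Proposition}{Let $L$ be simple and $0$-positive. Then $L$ has a unique maximal type for $(2m;2)$ and a unique maximal type for $(m;\half)$, and they are equal.}

Proof. Uniqueness follows from 2.4, since $2m\notin\ZZ$. Let $L'$ be a derivative attached to $(p,q)$ as in 2.1. It has parameter $m'=m-(p-q)/2$ and is $(p+q)/2$-positive. With $\delta=\delta(p,q)=\delta(L')$, the two functions $\Delta$ take at $(p,q)$ the values
$$\delta+2m'-(p-q)\qquad\mbox{and}\qquad\delta+m'.$$
If $\delta>0$, Lemma 3.3(i) gives $\delta+2m'\ge1+p+q$, and both values are positive. If $\delta<0$, both are negative in the same way. If $\delta=0$ and $(p,q)=(0,0)$, both have the sign of $m$. If $\delta=0$ and $(p,q)\ne(0,0)$, Lemma 3.3(ii) shows that $L'$ has rank $0$, that is, $f(p,q)=n$. So the two greedy paths agree until $f$ reaches its maximum $n$. They therefore have the same vertex. $\square$

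\section{Application to the generalized Springer correspondence}

\subsection{The blocks of the classical groups}

We use the following results of Lusztig. The blocks other than those of type $A$ are as follows (\cite{L1}; \cite{L2} I, 2.13).

\smallskip
For $Sp(2N)$, they are indexed by $k\ge0$, and $\HH=\HH_n(k+\half)$ with $2n=2N-k(k+1)$.

For $SO(N)$, they are indexed by $k\ge0$ with $k\equiv N$ mod $2$, and $\HH=\HH_n(k)$ with $2n=N-k^2$. The case $k=0$ is an exception: there $\HH$ is the subalgebra of $\HH_n(0)$ fixed by $t_l\mapsto-t_l$.

For $Spin(N)$ and a central character which is nontrivial on the kernel of $Spin(N)\to SO(N)$, they are indexed by $d\in\ZZ$ with $d\equiv N$ mod $4$, and $\HH=\HH_n(\vert d-\frac14\vert)$ with $4n=N-d(2d-1)$. We call these the {\it spin blocks}.

\smallskip
By \cite{L2} II, 10.13 and III, 1.21,

(1) in a spin block, $\underline\rho(C,\cE)$ is the restriction to $W_n$ of a simple $0$-positive module.

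In our normalization the largest class gives the module with exponent $(m+n-1,\dots,m)$. In the convention usual for $p$-adic groups, the modules in (1) are the Iwahori--Matsumoto duals of tempered modules.

The pairs in a spin block are indexed by partitions $\lambda$ of $N$ whose odd parts are distinct and whose even parts have even multiplicity. The correspondence is given by the following closed formula (\cite{L4} \S14, making explicit \cite{LS} \S4). Count $+1$ for each part $\equiv1$ and $-1$ for each part $\equiv3$ mod $4$. The total is $d$. Let $d_e$ be the total over the parts smaller than $e$. Form partitions $\alpha',\beta'$, reading $\lambda$ in order, by these rules:

a part $e\equiv1$ mod $4$ gives the part $(e-1)/4-d_e$ of $\alpha'$;

a part $e\equiv3$ mod $4$ gives the part $(e-3)/4+d_e$ of $\beta'$;

a pair of even parts $(e,e)$ gives the part $\lceil e/4\rceil-d_e$ of $\alpha'$ and the part $\lfloor e/4\rfloor+d_e$ of $\beta'$.

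Then $\lambda$ corresponds to $(\alpha',\beta')$ if $d\ge1$ and to $(\beta',\alpha')$ if $d\le0$.

\stm{Lemma}{In each of the blocks above, let $\lambda,\lambda'$ be the Jordan types of the supports of two bipartitions $\chi,\chi'$. Then $\lambda\le\lambda'$ if and only if $\Lambda_{2m;2}(\chi)\le\Lambda_{2m;2}(\chi')$.}

For $Sp(2N)$ this is \cite{W} 5.5(1). For spin blocks, compare \cite{X}.

\medskip
Proof. Group the parts of bad parity of $\lambda$ into consecutive equal pairs. These are the odd parts for $Sp(2N)$, and otherwise the even parts, zeros included. Let $\tilde\lambda$ be obtained by replacing each such pair $(e,e)$ by $(e-1,e+1)$. Put $\Lambda=\Lambda_{2m;2}(\chi)$. For $Sp(2N)$ and $SO(N)$, the description by symbols (\cite{L1} \S\S12, 13) says that $2\Lambda_j=\tilde\lambda_j-2j$, up to an additive constant depending only on the block. For a spin block, substitution in the rules above shows that the numbers
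$$4\alpha'_i-8i+4d+1\qquad\mbox{and}\qquad4\beta'_i-8i-4d+3$$
are exactly the terms of the decreasing sequence $\tilde\lambda_j-4j$. So $4\Lambda_j=\tilde\lambda_j-4j$ up to such a constant. In all cases we must show that $\lambda\le\lambda'$ if and only if $S_c(\tilde\lambda)\le S_c(\tilde\lambda')$ for all $c$.

We have $S_c(\tilde\lambda)=S_c(\lambda)-1$ if $c$ is the first index of a pair, and $S_c(\tilde\lambda)=S_c(\lambda)$ otherwise. The parity of $S_c(\tilde\lambda)$ does not depend on $\lambda$. This proves the direct implication. Conversely, we get $S_c(\lambda)\le S_c(\lambda')$ when $c$ is not the first index of a pair of $\lambda$. When it is,
$$2S_c(\lambda)=S_{c-1}(\lambda)+S_{c+1}(\lambda)\le S_{c-1}(\lambda')+S_{c+1}(\lambda')\le2S_c(\lambda').\quad\square$$

Finally, one class is strictly smaller than another if and only if its Jordan type is strictly smaller (\cite{CM} 6.2.5). Two classes of a block have the same Jordan type only in the block $k=0$ of $SO(N)$. They are then the supports of the two constituents of some $\rho_{\alpha,\alpha}$.

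\subsection{Proof of the first theorem}

We may replace $G$ by the simply connected cover of its derived group. The algebra $\HH$, its simple modules and the correspondence then decompose according to the simple factors, so we may assume that $G$ is simple. In type $A$, the order on supports is the dominance order on partitions, and the assertion is known (\cite{Z}, \cite{R}). If $\HH=\HH_n(m)$, it follows from Theorem 2.4 for $(A;s)=(2m;2)$ and from Lemma 4.1.

There remains the block $k=0$ of $SO(2n)$. Let $M$ be a simple $\HH$-module, and let $L$ be a simple $\HH_n(0)$-module containing it. The maximal types of $L$ for $(0;2)$ give a greatest Jordan type. By Clifford theory there are two cases.

If $L^\circ\not\simeq L$, then $M=L$. By 2.5, if $(\alpha,\beta)$ is a maximal type, then $(\beta,\alpha)$ is not a type. In particular $\alpha\ne\beta$. So the maximal types restrict to distinct irreducible representations of $W$, of multiplicity $1$ in $M$, all with the same support.

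If $L^\circ\simeq L$, then $L$ is induced from $M$, and $\dim Hom_W(\rho_{\alpha,\beta},M)=1$ for every maximal type. If such a type has $\alpha=\beta$, it is the only maximal type, and exactly one of its two constituents occurs in $M$, once. Otherwise the maximal types come in pairs $(\alpha,\beta),(\beta,\alpha)$, and each pair gives one constituent of multiplicity $1$. $\square$

\medskip
{\bf Remark.} In a spin block the maximal constituent is unique, since $2m\notin\ZZ$. In general it is not. Take $G=Sp(4)$ and $m=\half$. Let $L_1$ be the character of $\HH_1(\half)$ of type $(\emptyset,(1))$. For generic $\xi$, the module $\xi\times L_1$ is simple. Its types are $((1),(1))$, $(\emptyset,(2))$ and $(\emptyset,(1,1))$, and the first two are both supported by the subregular class.

\subsection{Tensoring with the sign character}

For $\chi=(\alpha,\beta)$, put $\chi^*=({}^t\beta,{}^t\alpha)$.

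\stm{Lemma}{Suppose that $2m\in\half+\ZZ$, and let $\chi,\chi'$ be bipartitions of $n$. If $\Lambda_{m;1/2}(\chi')\le\Lambda_{m;1/2}(\chi)$, then $\Lambda_{2m;2}(\chi^*)\le\Lambda_{2m;2}(\chi'^*)$.}

Proof. For a sequence $\Lambda$ decreasing to $-\infty$, put $\Psi_\Lambda(z)=\sum_c\max(\Lambda_c-z,0)$. Then $\Lambda\le\Lambda'$ if and only if $\Psi_\Lambda\le\Psi_{\Lambda'}$. Put $\theta(u)=\max(u+1,0)-\max(u,0)$. Up to a function independent of $\chi$, the function $\Psi$ of $\Lambda_{A;s}(\chi)$ is the sum of the $\theta(w-z)$ over the boxes $(i,j)$ of $\chi$. Here $w=A+j-1-s(i-1)$ for a box of $\alpha$, and $w=j-1-s(i-1)$ for a box of $\beta$.

If a box of $\chi$ has value $w$ for $(m;\half)$, the transposed box of $\chi^*$ has value $w'=2m-2w$ for $(2m;2)$. With $z'=2m-2z+1$, we have
$$2\theta(w-z)+\theta(w'-z')+\theta(w'-1-z')=2.$$
Let $\Lambda=\Lambda_{2m;2}(\chi^*)$, and let $\hat\Lambda$ be the decreasing rearrangement of the numbers $\Lambda_c$ and $\Lambda_c-1$. Define $\Lambda'$ and $\hat\Lambda'$ from $\chi'$ in the same way. By the last identity, $2\Psi_{\Lambda_{m;1/2}(\chi)}(z)+\Psi_{\hat\Lambda}(z')$ does not depend on $\chi$. So the hypothesis gives $\hat\Lambda\le\hat\Lambda'$. Since $\Lambda'_{c+2}\le\Lambda'_c-2$ for all $c$, we obtain
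$$2S_c(\Lambda)-c\le S_{2c}(\hat\Lambda)\le S_{2c}(\hat\Lambda')=2S_c(\Lambda')-c+\max(0,1-\Lambda'_c+\Lambda'_{c+1}).$$
The terms of $\Lambda'$ are distinct elements of $\half\ZZ$, so $S_c(\Lambda)\le S_c(\Lambda')+\frac14$. Both sums lie in $\half\ZZ$, hence $S_c(\Lambda)\le S_c(\Lambda')$. $\square$

\subsection{Proof of the second theorem}

Let $(C,\cE)$ lie in a spin block, so that $2m\in\half+\ZZ$. By 4.1(1), $\underline\rho(C,\cE)$ is the restriction of a simple $0$-positive module $L$. Let $\chi$ be the type given by Proposition 3.4, and put $\rho^{max}=\rho_\chi$. It has multiplicity $1$ by 2.4. Let $\chi'$ be another type of $L$. In a spin block, distinct bipartitions have distinct supports. Since $\chi$ is maximal for $(2m;2)$, Lemma 4.1 gives assertion (i) of (M). Since $\chi$ is maximal for $(m;\half)$, Lemmas 4.3 and 4.1 give assertion (ii). $\square$

\end{document}
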